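\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Sch}{\mathbb S}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\KL}{\mathcal K}
\newcommand{\RL}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sum rules via Schur functions: a short proof\\
in the multi-cut regime on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

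\begin{abstract}
A sum rule expresses an entropy of a measure through the recursion coefficients
of its orthogonal polynomials. Using large deviations for random matrices,
Gamboa, Nagel and Rouault obtained a gem and a sum rule on the unit circle
relative to the equilibrium measure of a polynomial potential, which may live on
several arcs. We give a short deterministic proof of both theorems. It consists
of one identity, applied twice, and uses no information on the shape of the
support.
\end{abstract}

\tableofcontents

\section{Introduction}

The model for all sum rules on the unit circle $\T$ is the
Szeg\H{o}--Verblunsky theorem
\[
\KL(m\mid\mu)=-\sum_{k\ge0}\log(1-|\alpha_k|^2).
\]
Here $m$ is the uniform law, $\KL$ is the relative entropy, and the $\alpha_k$
are the Verblunsky coefficients of the probability measure $\mu$. In particular,
the entropy is finite exactly when $\alpha\in\ell^2$. Simon \cite{Sim05} calls
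such an equivalence a \emph{gem}.

Other reference measures have been reached in two ways. The analytic way goes
back to Killip and Simon \cite{KS03}. It was carried out for polynomial weights
by Nazarov, Peherstorfer, Volberg and Yuditskii \cite{NPVY05} on an interval, and
by Denisov and Kupin \cite{DK06} on the full circle. The probabilistic way, due to
Gamboa, Nagel and Rouault \cite{GNR16}, computes a large deviation rate function
twice. Its reference measure is the equilibrium measure $\mu_\V$ of a potential
$\V$. Breuer, Simon and Zeitouni \cite{BSZ18} applied it to polynomial potentials
with $\supp\mu_\V=\T$. Supports with gaps were treated in \cite{GNR22} on the line
and in \cite{GNR25} on the circle.

The main results of \cite{GNR25} are a gem and a sum rule (Theorems 4.1 and 4.2
there). The proof in that paper is the only one we know. It combines the
Killip--Nenciu law of the random coefficients, the multi-cut large deviation
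principle of \cite{GNR22}, the trace decomposition of \cite{BSZ18}, small ball
estimates and the Dawson--G\"artner theorem.

Our purpose is to prove both theorems without any of these tools. We cut the
coefficient sequence at an index $L$ into a head and a tail. A truncated version
of the spectral side then equals the coefficient side, plus a term which depends
only on the tail, plus a bounded boundary term (Proposition \ref{prop:step}).
Exchanging the tails of $\mu$ and $\mu_\V$ gives an upper and a lower bound, and
both theorems follow. The argument does not need the symmetry of $\V$, the
assumption (A2$'$) of \cite{GNR25} on the support, or the control assumption (A3)
under which the large deviation principle is stated there.

Several of the ideas are borrowed. The general scheme (a step-by-step identity,
positivity for one inequality, semicontinuity of the entropy for the other) is
that of \cite{KS03}; see also \cite{SZ03,NPVY05,DK06}. The exchange of tails is a
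deterministic counterpart of the comparison of small balls in
\cite{BSZ18,GNR25}. The Schur function formulas are Khrushchev's \cite{Khr01}.
The Christoffel--Darboux kernel was studied through them in \cite{GK02}, and was
compared with the zeros of the orthogonal polynomials in \cite{Sim09}; our Lemma
\ref{lem:zeros} is an exact form of that comparison. The proof of Lemma
\ref{lem:eq} is the usual difference quotient argument for obstacle problems.
What shortens the proof here is that the outliers are counted by integrating the
effective potential against the kernel, so that no eigenvalue has to be followed.

Section \ref{sec:not} fixes the notation, and Section \ref{sec:tools} recalls the
facts on Schur functions that we use. The theorems are stated in Section
\ref{sec:main}. In Section \ref{sec:step} we state the identity and two lemmas,
and deduce the theorems. These three statements are proved in Section
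\ref{sec:proofs}. The appendix recalls the short proof of Khrushchev's formula.

\section{Notations and definitions}\label{sec:not}

All measures are probability measures on $\T$. A measure $\mu$ is
\emph{nontrivial} if its support is infinite, and $g_\mu$ is the density of its
absolutely continuous part with respect to $m$. If
$\mathrm d\mu=w\dd\sigma+\mathrm d\mu_s$ is the Lebesgue decomposition with
respect to a measure $\sigma$, then
\begin{equation}\label{KL}
\KL(\sigma\mid\mu)=-\int\log w\dd\sigma\in[0,\infty].
\end{equation}
This quantity is lower semicontinuous in $\mu$ for the weak topology
\cite[Section 2.3]{Sim05}.

\subsection{Orthogonal polynomials and matrix representation}

For nontrivial $\mu$, let $\Phi_n$ and $\varphi_n$ be the monic and the normalized
orthogonal polynomials, and let $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$. Then
\[
\Phi_{n+1}=z\Phi_n-\bar\alpha_n\Phi_n^*,\qquad
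\Phi_{n+1}^*=\Phi_n^*-\alpha_nz\Phi_n,\qquad
\|\Phi_n\|^2_{L^2(\mu)}=\prod_{j<n}(1-|\alpha_j|^2).
\]
By Verblunsky's theorem, $\mu\mapsto\alpha=(\alpha_n)_{n\ge0}$ is a bijection from
the nontrivial measures onto the sequences in the open unit disc $\D$. The
coefficients $\alpha_0,\dots,\alpha_{L-1}$ determine the moments of $\mu$ up to
order $L$; see \cite[Chapter 1]{Sim05}. We write
\[
K_L=\sum_{n<L}|\varphi_n|^2 .
\]
The truncated GGT matrix is
$\G_L(\alpha)=\big(\int\bar\varphi_j\,z\varphi_k\dd\mu\big)_{0\le j,k<L}$. Its
characteristic polynomial is $\Phi_L$ \cite[Proposition 2.2]{Sim09}, whose zeros
$z_1,\dots,z_L$ lie in $\D$.

\subsection{The potential}

Fix complex numbers $v_1,\dots,v_d$, put $v_k=0$ for $k>d$, and let
\[
\V(z)=\re\sum_{k\ge1}v_kz^k\quad(|z|\le1),\qquad
\tr\V(\G_L)=\re\sum_{k\ge1}v_k\tr\G_L^k=\sum_{j=1}^L\V(z_j).
\]
Real $v_k$ give the symmetric Laurent polynomials
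$\sum_k\frac{v_k}2(z^k+z^{-k})$ on $\T$. In the trace, $z^{-k}$ is thus read as
$(\G_L^*)^k$, as in the computations of \cite{GNR25}. The equilibrium measure
$\mu_\V$ is the unique minimizer of
\begin{equation}\label{energy}
\mathcal E(\nu)=\int\V\dd\nu-\iint\log|z-\zeta|\dd\nu(z)\dd\nu(\zeta)
=\int\V\dd\nu+\sum_{k\ge1}\frac1k\Big|\int\zeta^k\dd\nu\Big|^2 .
\end{equation}
(For the second form, expand $\log|1-rz\bar\zeta|$ and let $r\uparrow1$, noting
that $|1-rz\bar\zeta|^2/r$ decreases to $|z-\zeta|^2$.) Its energy is finite, so
it is nontrivial. Let $I=\supp\mu_\V$, and define on $\T$
\[
\mathcal J_\V(z)=\V(z)-2\int\log|z-\zeta|\dd\mu_\V(\zeta),\qquad
\F_\V=\mathcal J_\V-\inf_\T\mathcal J_\V .
\]
The Euler--Lagrange conditions \cite[Theorem I.1.3]{ST97} say that, for some
constant $\xi$, we have $\mathcal J_\V\le\xi$ on $I$, and $\mathcal J_\V\ge\xi$ on
$\T$ outside a set of capacity zero. Objects attached to $\mu_\V$ carry a
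superscript $\V$, as in $\alpha^\V_n$.

\section{The toolbox of Schur and Khrushchev}\label{sec:tools}

Let $\Sch$ be the set of analytic functions on $\D$ that are bounded by $1$.
Their Taylor coefficients are also bounded by $1$. The \emph{Schur function}
$f\in\Sch$ of $\mu$ is defined by
\[
\int\frac{\mathrm d\mu(\zeta)}{1-z\bar\zeta}=\frac1{1-zf(z)} .
\]
For nontrivial $\mu$, let $f_n$ be the Schur function of the measure with
coefficients $(\alpha_n,\alpha_{n+1},\dots)$. Let $b_n=\Phi_n/\Phi_n^*$, a finite
Blaschke product, and let $u_n=zb_n$. Thus $b_L$ depends only on the \emph{head}
$(\alpha_j)_{j<L}$, and $f_L$ only on the \emph{tail} $(\alpha_j)_{j\ge L}$.
Geronimus' theorem \cite[Theorem 3.1.4]{Sim05} is the first of the following
relations, and the other two restate the recursion for $\Phi_n$:
\begin{equation}\label{rec}
zf_{n+1}=\frac{f_n-\alpha_n}{1-\bar\alpha_nf_n},\qquad
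b_{n+1}=\frac{u_n-\bar\alpha_n}{1-\alpha_nu_n},\qquad
\frac{\Phi_{n+1}^*}{\Phi_n^*}=1-\alpha_nu_n .
\end{equation}
Multiplying out the first two gives
\begin{equation}\label{prod}
1-zb_{n+1}f_{n+1}
=\frac{(1-|\alpha_n|^2)(1-u_nf_n)}{(1-\alpha_nu_n)(1-\bar\alpha_nf_n)} .
\end{equation}
By \eqref{rec} and induction on $k$, the $k$-th Taylor coefficient of $b_n$ is,
for $n>k$, a polynomial in $\alpha_{n-k-1},\dots,\alpha_{n-1}$ and their
conjugates. This polynomial depends only on $k$. Hence
\begin{equation}\label{local}
\alpha_n-\alpha_n^\V\to0\quad\Longrightarrow\quad
\text{every Taylor coefficient of $b_n-b_n^\V$ tends to $0$.}
\end{equation}

\begin{theorem}[Khrushchev \cite{Khr01}; see {\cite[Section 9.2]{Sim05}}]
\label{thm:khr}
For nontrivial $\mu$ and $n\ge0$,
\begin{align}
\int\frac{|\varphi_n(\zeta)|^2}{1-z\bar\zeta}\dd\mu(\zeta)
&=\frac1{1-zb_n(z)f_n(z)}\qquad(z\in\D),\label{khr1}\\
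|\varphi_n|^2g_\mu&=\frac{1-|f_n|^2}{|1-zb_nf_n|^2}\qquad
\text{$m$-a.e.\ on $\T$}.\label{khr2}
\end{align}
\end{theorem}

\section{Main results. The gem and the sum rule}\label{sec:main}

Let $E(\mu)=\supp\mu\setminus I$ be the set of outliers, and write
$\mu\in\mathcal S_1(I)$ if this set is at most countable. For nontrivial $\mu$,
define
\begin{gather*}
A_L(\mu)=\tr\V(\G_L(\alpha))-\sum_{j<L}\log(1-|\alpha_j|^2),\qquad
\RL_L(\mu)=A_L(\mu)-A_L(\mu_\V),\\
\I(\mu)=\KL(\mu_\V\mid\mu)+\sum_{\lambda\in E(\mu)}\F_\V(\lambda)\in[0,\infty].
\end{gather*}
A sum of nonnegative terms over an arbitrary set means the supremum of its finite
partial sums. In both theorems, $\V$ is any potential as in Section
\ref{sec:not}, and $\mu$ is any nontrivial measure.

\begin{theorem}[Abstract gem]\label{thm:gem}
The bound $\sup_{L\ge1}\RL_L(\mu)<\infty$ is equivalent to the conjunction of:
\begin{enumerate}
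\item $\mu\in\mathcal S_1(I)$;
\item $\int\log w\dd\mu_\V>-\infty$, where
$\mathrm d\mu=w\dd\mu_\V+\mathrm d\mu_s$ is the Lebesgue decomposition;
\item $\sum_{\lambda\in E(\mu)}\F_\V(\lambda)<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sum rule]\label{thm:sum}
If $\alpha_n-\alpha_n^\V\to0$, then $\RL_L(\mu)$ converges in $[0,\infty]$, and
\[
\lim_{L\to\infty}\RL_L(\mu)
=\KL(\mu_\V\mid\mu)+\sum_{\lambda\in E(\mu)}\F_\V(\lambda).
\]
\end{theorem}

\begin{remark}
In \cite[(4.2)]{GNR25}, $\RL_L$ is presented as a function of
$\alpha_0,\dots,\alpha_{L-1}$, but the sum of logarithms is printed with upper
limit $L$. The theorems hold for that version too. It differs from our
$\RL_{L+1}$ by $D_L(\mu)-D_L(\mu_\V)$, where
$D_L=\tr\V(\G_{L+1})-\tr\V(\G_L)$. Since
$\log\Phi_L^*=-\sum_k\overline{\tr\G_L^k}\,z^k/k$, the last relation in
\eqref{rec} shows that $D_L$ is a fixed polynomial in $\alpha_L$, the first $d$
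Taylor coefficients of $b_L$, and their conjugates. So the difference is bounded,
and by \eqref{local} it tends to $0$ when $\alpha_n-\alpha_n^\V\to0$.
\end{remark}

\section{A step-by-step identity}\label{sec:step}

From now on we abbreviate $\sigma=\mu_\V$ and $\F=\F_\V$, and we set
\[
s_k=\int\zeta^k\dd\sigma,\qquad c_0=-\inf_\T\mathcal J_\V,\qquad
c_k=\bar v_k+\frac{2s_k}k\quad(k\ge1).
\]

\subsection{Two lemmas and the identity}

\begin{lemma}\label{lem:eq}
The measure $\sigma$ has a density $\rho\in L^2(m)$, and
$\sum_{k\ge1}k^3|c_k|^2<\infty$. The function $\F$ vanishes on $I$ and extends
continuously to the closed disc by
\begin{equation}\label{Fseries}
\F(z)=c_0+\V(z)-\int\log|z-\zeta|^2\dd\sigma(\zeta)
=c_0+\re\sum_{k\ge1}c_k\bar z^k .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:out}
For nontrivial $\mu$, the integrals $\int\F K_L\dd\mu$ increase to
$\sum_{\lambda\in E(\mu)}\F(\lambda)$ as $L\to\infty$. If this sum is finite, then
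$\mu\in\mathcal S_1(I)$.
\end{lemma}

This suggests the truncation
\[
\I_L(\mu)=\KL(\sigma\mid\mu)+\int\F K_L\dd\mu .
\]
By the two lemmas,
\begin{equation}\label{trunc}
0\le\I_L(\mu)\uparrow\I(\mu),\qquad\I_L(\sigma)=0 .
\end{equation}

\begin{proposition}\label{prop:step}
There is a real function $B$ on $\Sch\times\Sch$, depending only on $\V$, such
that for every nontrivial $\mu$ and every $L\ge1$,
\begin{equation}\label{step}
\I_L(\mu)=A_L(\mu)+B(b_L,f_L)
+\Big[c_0L+\KL(\sigma\mid m)-\int\log(1-|f_L|^2)\dd\sigma\Big].
\end{equation}
Only the last integral on the right can be infinite. Moreover, $B(b,f)$ is a
uniform limit of polynomials in finitely many Taylor coefficients of $b$ and $f$
and their conjugates. In particular, $B$ is bounded.
\end{proposition}

\subsection{From the identity to the gem and the sum rule}

\begin{proof}[Proof of Theorems \ref{thm:gem} and \ref{thm:sum}]
Cut at $L$ and exchange the tails. That is, let $\mu^{(L)}$ and $\nu^{(L)}$ be the
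measures with coefficients
\[
(\alpha_0,\dots,\alpha_{L-1},\alpha^\V_L,\alpha^\V_{L+1},\dots)
\quad\text{and}\quad
(\alpha^\V_0,\dots,\alpha^\V_{L-1},\alpha_L,\alpha_{L+1},\dots)
\]
respectively. In \eqref{step}, $A_L$ depends only on the head and the bracket
only on the tail. Comparing $\mu$ with $\nu^{(L)}$, and $\mu^{(L)}$ with $\sigma$,
we get the following equalities in $[0,\infty]$:
\begin{align*}
\I_L(\mu)&=\I_L(\nu^{(L)})+\RL_L(\mu)+B(b_L,f_L)-B(b_L^\V,f_L),\\
\I_L(\mu^{(L)})&=\I_L(\sigma)+\RL_L(\mu)+B(b_L,f_L^\V)-B(b_L^\V,f_L^\V).
\end{align*}
Put $\omega_L=\sup_{f\in\Sch}|B(b_L,f)-B(b_L^\V,f)|$. Then \eqref{trunc} gives
\[
\I_L(\mu^{(L)})-\omega_L\le\RL_L(\mu)\le\I(\mu)+\omega_L .
\]
The measures $\mu^{(L)}$ and $\mu$ have the same moments up to order $L$, so
$\mu^{(L)}\to\mu$ weakly. They also have the same kernel $K_M$ for $M\le L$. Since
$\F K_M$ is continuous and the entropy is lower semicontinuous, for each $M$ we
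have
\[
\liminf_{L\to\infty}\I_L(\mu^{(L)})\ge\liminf_{L\to\infty}\I_M(\mu^{(L)})
\ge\I_M(\mu).
\]
Let $M\to\infty$. With $\omega=\limsup_L\omega_L\le2\sup|B|$, we obtain
\begin{equation}\label{final}
\I(\mu)-\omega\le\liminf_{L\to\infty}\RL_L(\mu)
\le\limsup_{L\to\infty}\RL_L(\mu)\le\I(\mu)+\omega .
\end{equation}

Each $\RL_L(\mu)$ is finite, so $\sup_L\RL_L(\mu)<\infty$ if and only if
$\I(\mu)<\infty$. By \eqref{KL}, the latter means that conditions 2 and 3 hold,
and condition 3 implies condition 1 by Lemma \ref{lem:out}. This proves the gem.

If $\alpha_n-\alpha_n^\V\to0$, then \eqref{local} and the uniform approximation of
$B$ by polynomials give $\omega=0$. Then \eqref{final} is the sum rule.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{The equilibrium measure: proof of Lemma \ref{lem:eq}}

Let $\sigma_t$ be the average of the rotations of $\sigma$ by the angles $t$ and
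$-t$. Its moments are $s_k\cos kt$. By \eqref{energy}, the inequality
$\mathcal E(\sigma)\le\mathcal E(\sigma_t)$ gives
\[
\sum_{k\ge1}\frac{\sin^2kt}k|s_k|^2
\le\int\frac{\V(\zeta e^{it})+\V(\zeta e^{-it})-2\V(\zeta)}2\dd\sigma(\zeta)
\le\frac{t^2}2\max_\theta\big|\partial_\theta^2\V(e^{i\theta})\big| .
\]
Divide by $t^2$ and let $t\to0$. Fatou's lemma yields $\sum_kk|s_k|^2<\infty$.
Hence $\sigma=\rho m$ with $\rho\in L^2(m)$, and $\sum_kk^3|c_k|^2<\infty$. In
particular, $\sum_k|c_k|<\infty$.

For $|z|\le1$, the series
$-\log|z-\zeta|^2=2\re\sum_{k\ge1}(\bar z\zeta)^k/k$ converges in $L^2(m)$ as a
function of $\zeta$. Integrating it against $\rho$ proves \eqref{Fseries}. So
$\mathcal J_\V$ is continuous, and the Euler--Lagrange inequality
$\mathcal J_\V\ge\xi$ holds on all of $\T$. As $\mathcal J_\V\le\xi$ on $I$, we
get $\F=0$ on $I$.\qed

\subsection{The outliers: proof of Lemma \ref{lem:out}}

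Let $z\in\T$. By the Cauchy--Schwarz inequality, $1/K_L(z)$ is the minimum of
$\int|p|^2\dd\mu$ over the polynomials $p$ of degree less than $L$ with $p(z)=1$.
This minimum is at least $\mu(\{z\})$, and the choice
$p(\zeta)=((1+\bar z\zeta)/2)^{L-1}$ shows that it tends to $\mu(\{z\})$. By
monotone convergence, with $1/0=\infty$,
\[
\int\F K_L\dd\mu\ \uparrow\ \int_{\{\F>0\}}\frac{\F(z)}{\mu(\{z\})}\dd\mu(z).
\]
Suppose that this limit or the sum $\sum_{E(\mu)}\F$ is finite. In either case,
for each $\varepsilon>0$, the restriction of $\mu$ to the open set
$\{\F>\varepsilon\}$ consists of finitely many atoms. Thus
$\supp\mu\cap\{\F>0\}$ is an at most countable set of atoms, and the limit equals
the sum. Otherwise both are infinite.

It remains to see that $\F$ has at most countably many zeros in $\T\setminus I$.
(Under (A3) it has none.) Assume $I\ne\T$. Off $I$, we have
$\partial_\theta\F(e^{i\theta})=iQ(e^{i\theta})$, where
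\[
Q(z)=\frac12\sum_{k=1}^dk\,(v_kz^k-\bar v_kz^{-k})
+\int\frac{\zeta+z}{\zeta-z}\dd\sigma(\zeta).
\]
This function is analytic on the connected set
$\mathbb C\setminus(I\cup\{0\})$. Its Laurent series at $0$ has constant term $1$,
so $Q$ has at most countably many zeros. Each zero of $\F$ in $\T\setminus I$ is a
minimum of $\F$ on $\T$, and hence a zero of $Q$.\qed

\subsection{The identity: proof of Proposition \ref{prop:step}}

For $b,f\in\Sch$, define two analytic functions on $\D$ by
\[
\ell=\log(1-zbf)=\sum_{k\ge1}\ell_kz^k,\qquad
h=\frac{z^2b'f}{1-zbf}=\sum_{k\ge1}h_kz^k ,
\]
and set
\begin{equation}\label{defB}
B(b,f)=\re\sum_{k\ge1}\big(2s_k\ell_k+c_kh_k\big).
\end{equation}
Each $\ell_k$ and $h_k$ is a polynomial in finitely many Taylor coefficients of
$b$ and $f$. So the assertion on $B$ follows once \eqref{defB} is shown to
converge uniformly.

Since $\ell(0)=0$ and $|\im\ell|\le\pi/2$, Parseval's identity gives
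$\sum_k|\ell_k|^2\le\pi^2/2$. If $b$ is constant, then $h=0$. Otherwise the
Schwarz--Pick lemma gives
\[
|h(z)|\le\frac{|b'(z)|}{1-|b(z)|}\le\frac2{1-|z|^2},
\qquad\text{so that}\qquad
(1-t)^2\sum_k|h_k|^2t^k\le4\quad(0\le t<1).
\]
Integrating over $t$, and using $\int_0^1t^k(1-t)^2\dd t\ge1/(12k^3)$, we get
$\sum_k|h_k|^2/k^3\le48$. By Lemma \ref{lem:eq}, $\sum_k|s_k|^2$ and
$\sum_kk^3|c_k|^2$ are finite. The Cauchy--Schwarz inequality now shows that
\eqref{defB} converges uniformly on $\Sch\times\Sch$.

The function $h$ measures the difference between $K_L\mu$ and the zeros of
$\Phi_L$.

\begin{lemma}\label{lem:zeros}
With $(b,f)=(b_L,f_L)$, we have
$\displaystyle\int\bar\zeta^kK_L(\zeta)\dd\mu(\zeta)=\sum_{j=1}^L\bar z_j^{\,k}+h_k$
for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $H_n$ be the function $h$ for the pair $(b_n,f_n)$. Then $H_0=0$, because
$b_0=1$. Since $b_{n+1}'=(1-|\alpha_n|^2)u_n'/(1-\alpha_nu_n)^2$, formulas
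\eqref{rec} and \eqref{prod} give
\begin{align*}
H_{n+1}&=\frac{zu_n'(f_n-\alpha_n)}{(1-u_nf_n)(1-\alpha_nu_n)}
=\frac{zu_n'f_n}{1-u_nf_n}-\frac{z\alpha_nu_n'}{1-\alpha_nu_n}\\
&=H_n+\frac1{1-u_nf_n}-1+z\Big(\log\frac{\Phi_{n+1}^*}{\Phi_n^*}\Big)',
\end{align*}
where the last step uses $zu_n'=z^2b_n'+u_n$. Sum over $n<L$, and use
\eqref{khr1} and $\Phi_L^*=\prod_j(1-\bar z_jz)$. This yields
\[
H_L(z)=\int\frac{K_L(\zeta)}{1-z\bar\zeta}\dd\mu(\zeta)
-\sum_{j=1}^L\frac1{1-z\bar z_j}.
\]
Now compare the coefficients of $z^k$.
\end{proof}

We compute the two parts of $\I_L(\mu)$, still with $(b,f)=(b_L,f_L)$. The measure
$K_L\mu$ has mass $L$. So Lemma \ref{lem:zeros} and the two expressions in
\eqref{Fseries} give
\begin{align}
\int\F K_L\dd\mu&=\sum_{j=1}^L\F(z_j)+\re\sum_{k\ge1}c_kh_k\notag\\
&=c_0L+\tr\V(\G_L(\alpha))-\int\log|\Phi_L|^2\dd\sigma+\re\sum_{k\ge1}c_kh_k .
\label{part1}
\end{align}
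Next, \eqref{KL} reads $\KL(\sigma\mid\mu)=\int\log(\rho/g_\mu)\dd\sigma$, and
$\KL(\sigma\mid m)=\int\log\rho\dd\sigma$ is finite because $\rho\in L^2(m)$. As
$\ell\in H^2$, Parseval's identity gives
$\int\log|1-zb_Lf_L|^2\dd\sigma=2\re\sum_ks_k\ell_k$. Taking logarithms in
\eqref{khr2}, we therefore find
\begin{align}
\KL(\sigma\mid\mu)={}&\KL(\sigma\mid m)+\int\log|\Phi_L|^2\dd\sigma
-\sum_{j<L}\log(1-|\alpha_j|^2)\notag\\
&+2\re\sum_{k\ge1}s_k\ell_k-\int\log(1-|f_L|^2)\dd\sigma ,\label{part2}
\end{align}
where only the last term on the right can be infinite. Add \eqref{part1} and
\eqref{part2}. The integrals of $\log|\Phi_L|^2$ cancel, and what remains is
\eqref{step}.\qed

\begin{remark}
The proof of \eqref{final} uses only that $\V\in C^2(\T)$, which implies
$\sum_kk^3|v_k|^2<\infty$. The polynomial form served to count the zeros of $\F$
off $I$. So for any real $C^2$ potential, extended harmonically to $\D$ and with
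$\tr\V(\G_L)=\sum_j\V(z_j)$, Theorem \ref{thm:sum} remains true, and so does
Theorem \ref{thm:gem} with condition 1 omitted.
\end{remark}

\appendix
\section{Khrushchev's formula}

For completeness, we recall how Theorem \ref{thm:khr} follows from \eqref{rec}.
Almost everywhere on $\T$,
\[
1-|f_{n+1}|^2=\frac{(1-|\alpha_n|^2)(1-|f_n|^2)}{|1-\bar\alpha_nf_n|^2},
\qquad
|\varphi_{n+1}|^2=\frac{|1-\alpha_nu_n|^2}{1-|\alpha_n|^2}\,|\varphi_n|^2 .
\]
Together with \eqref{prod}, this shows that
$(1-|f_n|^2)\,|\varphi_n|^{-2}\,|1-zb_nf_n|^{-2}$ does not depend on $n$. For
$n=0$ it equals $g_\mu$, by Fatou's theorem on boundary values. This proves
\eqref{khr2}.

If only finitely many $\alpha_j$ are nonzero, then $\sup_\D|f_n|<1$ for all $n$.
Hence $\mu$ and the measure with Schur function $b_nf_n$ are both absolutely
continuous. By \eqref{khr2} the latter is $|\varphi_n|^2\mu$, which is
\eqref{khr1}. In general, replace $\alpha_j$ by $0$ for $j\ge N$ and let
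$N\to\infty$. Each Taylor coefficient of either side of \eqref{khr1} is unchanged
once $N$ is large.

\end{document}
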